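\documentclass[a4paper,10pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\makeatletter
\renewcommand\subparagraph{\@startsection{subparagraph}{5}{\z@}%
 {3.25ex \@plus 1ex \@minus .2ex}{-1em}{\normalsize\bfseries\sffamily}}
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\SI}{\Sigma_{\mathtt i}}
\newcommand{\SO}{\Sigma_{\mathtt o}}
\newcommand{\SUM}{\ensuremath{\mathsf{Sum}}}
\newcommand{\AVG}{\ensuremath{\mathsf{Avg}}}
\newcommand{\MP}{\ensuremath{\mathsf{MP}}}
\newcommand{\best}{\mathsf{bestVal}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
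\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\title{Optimal Synthesis from Unambiguous Weighted Specifications over Finite and Infinite Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the synthesis of finite-state systems that respond optimally to every input, when the value of an execution is given by a nondeterministic weighted automaton. We show that this best-value synthesis problem is decidable for unambiguous automata, both with the sum and average measures over finite words and with the mean-payoff measure and B\"uchi acceptance over infinite words. Hence Church's problem stays decidable when an MSO specification is extended with MSO-definable rewards whose long-run average must be maximal on each input. The proof shows that optimality is captured by a regular language as soon as some finite-state device attains it. It uses the recent decidability of disambiguation for min-plus automata, which we show to be a special case of the synthesis problem. Decidability is lost with two accepting runs per word, with a threshold in place of optimality, and with infinite-memory strategies. For sum and average, this answers a question of Filiot, L\"oding and Winter. We also prove that their approximate synthesis problem for deterministic average specifications is Ackermann-complete, and that determinizability of mean-payoff automata is decidable.
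\end{abstract}

\section{Introduction}

\subparagraph{Reactive synthesis.}
Church's problem asks for a machine that answers each letter of an input sequence with an output letter, so that the resulting execution satisfies a given specification. B\"uchi and Landweber~\cite{BL69} solved it for specifications in monadic second-order logic (MSO). A Boolean specification cannot separate a frugal solution from a wasteful one, and so it has become common to attach values to executions~\cite{BCHJ09}. One then usually asks for a guarantee on the worst case. Such a guarantee demands little on the inputs that permit much more than the worst case.

\subparagraph{Best-value synthesis.}
Filiot, L\"oding and Winter~\cite{FLW20} compare the system with the best output for the input that actually occurs. In \emph{best-value synthesis} the system has to match that output's value on every input, and in \emph{approximate synthesis} it has to come within a given distance of it. Inputs that admit no correct output are disregarded. They solve these problems for deterministic automata over finite words with the sum and average measures, and obtain partial results for discounted sum. Their paper ends with three directions: nondeterministic specifications, mean-payoff over infinite words, and the combination of weights with $\omega$-regular conditions. For the first, they announce that threshold synthesis is undecidable already for unambiguous automata, and leave best-value and approximate synthesis open.

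\subparagraph{Our setting: Rewards that depend on the future.}
A deterministic automaton must settle the reward for a step within a bounded error while the step is taken. Many natural measures do not allow this. A task may be worth something only if its transaction is eventually committed, and one may wish to count the positions at which an LTL formula holds. In these examples the reward at a position is an MSO-definable property of the whole execution. Such rewards are exactly the ones assigned by \emph{unambiguous} automata, which have at most one accepting run on each word. Over infinite words, the acceptance condition of such an automaton also expresses any $\omega$-regular requirement. This setting thus combines all three directions above.

\subparagraph{Contributions.}
Our main result extends the theorem of B\"uchi and Landweber from correctness to optimality. Let $\psi$ be an MSO sentence over executions, and let $\varphi_1(x),\dots,\varphi_k(x)$ be MSO formulas with integer rewards $c_1,\dots,c_k$. A position earns $c_j$ for each $\varphi_j$ that holds there. The value of an infinite execution is the lower limit of the average earnings of its prefixes.

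\begin{theorem}\label{thm:mso}
Given $\psi$, the formulas $\varphi_j$ and the rewards $c_j$, it is decidable whether there is a Mealy machine with the following property. On every infinite input for which some output satisfies $\psi$, the output of the machine satisfies $\psi$, and no output satisfying $\psi$ has a larger value. If such a machine exists, one can be computed.
\end{theorem}

Over finite words we decide best-value synthesis for unambiguous sum and average specifications. For sum we also decide approximate synthesis and compute the least achievable error (Theorems~\ref{thm:synth} and~\ref{thm:bounded}). The method extends to systems with lookahead or imperfect information (Theorem~\ref{thm:lookahead}).

These results are tight in three respects (Theorem~\ref{thm:undec}). Best-value synthesis is undecidable for automata with two accepting runs per word. For unambiguous automata, it is undecidable whether a system can guarantee a threshold. It is also undecidable whether an optimal strategy exists when its memory need not be finite. So the restriction to finite-state systems is what makes the problem solvable. Table~\ref{tab} collects the results.

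\begin{table}[t]
\centering
\caption{Synthesis of finite-state systems. D means decidable, U undecidable, and -c complete. Entries without a reference are proved in this paper.}
\label{tab}
\begin{tabular}{r|c|c|c}
Problem & deterministic & unambiguous & 2-ambiguous\\ \hline
threshold, \SUM{} and \AVG & $\textsc{NP}\cap\textsc{coNP}$ \cite{FLW20} & U & U\\ \hline
best-value, \SUM{} and \AVG & \textsc{PTime} \cite{AKL10,FLW20} & D & U\\ \hline
approximate, \SUM & \textsc{ExpTime}-c \cite{FJLPR17,FLW20} & D & U\\ \hline
approximate, \AVG & \textsc{Ackermann}-c & U & U\\ \hline
best-value, mean-payoff & D & D & U\\ \hline
\end{tabular}
\end{table}

Two further results come out of the same constructions. Approximate synthesis for deterministic average specifications, known to be decidable and \textsc{ExpTime}-hard~\cite{FLW20}, is Ackermann-complete (Theorem~\ref{thm:ack}). Determinizability of mean-payoff automata is decidable (Theorem~\ref{thm:mpdet}).

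\subparagraph{Regularity of optimal behaviour.}
We do not solve a weighted game. Instead we prove a dichotomy: either no finite-state device is optimal, not even one that sees the whole input in advance, or optimality can be replaced by a regular Boolean specification. Over finite words, the set of optimal executions is itself regular in the second case (Theorem~\ref{thm:finite}).

Over infinite words this is false, since an execution with mistakes of density zero is still optimal. The best value may also be unattained. We split the ultimately periodic inputs into finitely many classes and attach a function on finite words to each class. An optimal device forces all these functions to be unambiguous. From unambiguous automata for them we build an $\omega$-regular language that agrees with optimality on ultimately periodic executions, and this suffices for finite-state devices (Theorem~\ref{thm:infinite}).

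\subparagraph{Related works.}
Comparison with the best behaviour in hindsight appears as remorse-free dominance~\cite{DF11}, as regret against word strategies~\cite{HPR17}, and as good-enough synthesis~\cite{AK20}. For deterministic specifications it corresponds to resolving the nondeterminism of a weighted automaton on the fly~\cite{AKL10,FJLPR17,BL21}. That correspondence breaks down for unambiguous specifications, where a late output can change the reward of all earlier steps. For mean-payoff, Hunter, P\'erez and Raskin~\cite{HPR17} showed that the regret threshold problem against word strategies is undecidable. Logical descriptions of unambiguous weighted automata are studied in~\cite{KR13}.

Our decision procedures rely on a deep result of Almagor, Arbel and Sheinvald, who proved that one can decide whether a min-plus automaton is equivalent to a deterministic one~\cite{AAS1,AAS2}, or to an unambiguous one~\cite{AAS3}. We use it as a black box. Theorem~\ref{thm:converse} shows that it cannot be avoided, because any algorithm for our problem decides the second of these questions. Their results concern finite words and involve no interaction with an environment. The reweighting in Lemma~\ref{lem:loss} is classical~\cite{Krob94,LM06}. Replacing boundedness by an $\omega$-regular condition, as in Theorem~\ref{thm:bounded}, follows an idea of Boja\'nczyk~\cite{Boj15}. Checking a zero test through the sign of a sum is the technique of~\cite{DDGRT10,FLW20}.

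\section{Preliminaries}\label{sec:prelim}

\subparagraph{Weighted automata.}
A \emph{weighted automaton} is a tuple $\A=(Q,\Sigma,I,\Delta,F)$ with $I,F\subseteq Q$ and a finite set $\Delta\subseteq Q\times\Sigma\times\Z\times Q$ of transitions. The \emph{weight} of a finite path is the sum of the integers on its transitions. A \emph{run} is a path that starts in $I$. A finite run is accepting if it ends in $F$, and an infinite run if it visits $F$ infinitely often.

In a \SUM-automaton, the value of a finite run is its weight. In an \AVG-automaton, it is the weight divided by the length, and $0$ for an empty run. In an \MP-automaton, the value of an infinite run is the lower limit of the averages of its prefixes. (All proofs also work for the upper limit.) The value $\A(w)$ of a word is the supremum of the values of its accepting runs. The language $L(\A)$ consists of the words with $\A(w)>-\infty$.

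An automaton is \emph{$k$-ambiguous} if each word has at most $k$ accepting runs, and \emph{unambiguous} if $k=1$. It is \emph{trim} if each state lies on an accepting run. A trim unambiguous automaton has at most one path with a given source, label and target. We write $\A_{p,q}$ for the \SUM-automaton obtained from $\A$ by taking $I=\{p\}$ and $F=\{q\}$.

\subparagraph{Weighted specifications.}
Let $\Sigma=\SI\times\SO$. For words $u$ over $\SI$ and $v$ over $\SO$ of equal length, $u\otimes v$ is the corresponding word over $\Sigma$, and $\inp(u\otimes v)=u$. A \emph{specification} $S$ is the function recognized by a \SUM-, \AVG- or \MP-automaton $\A$ over $\Sigma$. In~\cite{FLW20}, inputs and outputs are read in alternation. Merging or splitting transitions translates between the two formats, preserves determinism and the bound on ambiguity, and scales averages by $2$. We put
\[
\dom(S)=\inp(L(\A)),\qquad \best_S(u)=\sup_v S(u\otimes v).
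\]
The function $\best_S$ is recognized by the \emph{input automaton} of $\A$, obtained by erasing the outputs. The \emph{regret} of $w\in L(\A)$ is $\best_S(\inp(w))-S(w)$, and $w$ is \emph{optimal} if its regret is $0$.

\subparagraph{Selectors and synthesis problems.}
A \emph{selector} is a function $f$ on $\dom(S)$ with $u\otimes f(u)\in L(\A)$ for all $u$. Its \emph{graph} is the set of these words. It is \emph{regular} if its graph is regular or $\omega$-regular, and \emph{optimal} if all words in its graph are optimal.

A \emph{strategy} is a map $\SI^+\to\SO$, and it turns inputs into outputs letter by letter. A \emph{Mealy machine} is a finite automaton that computes a strategy. It is a \emph{realizer} of $S$ if its restriction to $\dom(S)$ is a selector, which is then regular. \emph{Best-value synthesis} asks for an optimal realizer. \emph{Approximate synthesis} asks for a realizer whose regret is always at most, or always below, a given rational. \emph{Threshold synthesis} asks for one whose value is always at least, or always above, a given rational.

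\begin{example}
Let the inputs be \emph{task}, \emph{commit} and \emph{abort}, and the outputs \emph{work} and \emph{skip}. Working on a task costs $k$, and it earns $2$ if the next input other than \emph{task} is \emph{commit}. This is an unambiguous \SUM-specification that no deterministic automaton recognizes. For $k=0$, always working is optimal. For $k=1$, an execution is optimal iff work is done on exactly the tasks that get committed. This set is regular, but no realizer has bounded regret.

Now let $\SI=\SO=\{a,b\}$, and let the value be the number of input letters equal to the last output letter. This specification is also unambiguous, and $\best_S(u)=\max(|u|_a,|u|_b)$. A strategy with a counter is optimal, but the set of optimal executions is not regular.
\end{example}

\subparagraph{Unambiguous functions.}
In auxiliary \SUM-automata we allow an integer \emph{final weight} on each final state, which is added to the weight of a run ending there. A function $g\colon\Sigma^*\to\Z\cup\{-\infty\}$ is \emph{unambiguous} (\emph{deterministic}) if an unambiguous (deterministic) automaton of this kind recognizes it. Its \emph{support} is the set of words with a finite value. Unambiguous functions are effectively closed under:
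\begin{enumerate}[(C1)]
\item sum and difference on the intersection of the supports, by a product;
\item restriction to a regular language, and union of functions with disjoint supports;
\item $y\mapsto g(yz)$ for a fixed word $z$, by changing the final states and weights;
\item $y\mapsto\lfloor g(y)/N\rfloor$ for a fixed $N\geq1$, by storing the remainder in the state;
\item $y\mapsto g(h(y))$ for a letter-to-letter morphism $h$.
\end{enumerate}
Restriction and (C4) also preserve determinism. The next two lemmas are proved in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:loss}
It is decidable whether the accepting runs of a trim \SUM-automaton $\A$ have weights bounded from above. If they do, one can compute a constant $C$ and a \emph{loss} in $\N$ for each transition, such that the weight of every path is within $C$ of minus its total loss. Moreover, $\{w\mid\A(w)\geq k\}$ is then effectively regular for every $k\in\Z$.
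\end{lemma}

\begin{lemma}\label{lem:close}
Let $g$ be recognized by a \SUM-automaton, and let $g'$ be an unambiguous (deterministic) function with the same support. If $|g-g'|$ is bounded on the support, then $g$ is unambiguous (deterministic).
\end{lemma}

\begin{theorem}[\cite{AAS1,AAS3}]\label{thm:aas}
Given a \SUM-automaton, it is decidable whether its function is deterministic, and whether it is unambiguous.
\end{theorem}

The cited papers take minima over runs, which amounts to negating the weights, and their authors observe that final weights and several initial states do not affect the problems. When the answer is positive, an automaton of the desired kind can be computed. Enumerate the candidates $\U$, check that the supports agree, and apply Lemma~\ref{lem:loss} to the product automaton to test whether $\A-\U$ is constantly $0$.

\section{Regularity of optimal behaviour}\label{sec:regular}

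\subparagraph{Finite words.}
For $k\in\N$, let $\Opt_k$ be the set of words of regret at most $k$.

\begin{theorem}\label{thm:finite}
For an unambiguous \SUM-specification $S$, the following are equivalent.
\begin{enumerate}[(1)]
\item Some regular selector has bounded regret.
\item The function $\best_S$ is unambiguous.
\item The language $\Opt_k$ is regular for every $k\in\N$.
\item Some regular selector is optimal.
\end{enumerate}
It is decidable whether these conditions hold. If they do, an automaton for $\Opt_k$ can be computed from $k$.
\end{theorem}

\begin{proof}
Assume (1) for a selector $f$. Take the product of the automaton of $S$ with a deterministic automaton for the graph of $f$, and erase the outputs. The result is unambiguous and recognizes $u\mapsto S(u\otimes f(u))$. This function is at bounded distance from $\best_S$, so Lemma~\ref{lem:close} gives (2).

Under (2), the function $w\mapsto S(w)-\best_S(\inp(w))$ is unambiguous by (C1) and (C5), and it is at most $0$. Lemma~\ref{lem:loss} gives (3), effectively. Under (3), the selector that picks the lexicographically least optimal output is regular, which is (4). Clearly (4) implies (1). Condition (2) is decidable by Theorem~\ref{thm:aas}.
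\end{proof}

\subparagraph{Infinite words.}
The counterpart of Theorem~\ref{thm:finite} is the main technical result of the paper.

\begin{theorem}\label{thm:infinite}
There is an algorithm that takes an unambiguous \MP-automaton $\A$ for a specification $S$, and either correctly reports that no regular selector is optimal, or returns an $\omega$-regular language $\Opt\subseteq L(\A)$ such that a regular selector is optimal iff its graph is contained in $\Opt$.
\end{theorem}

We state the four lemmas behind it here and prove them in Appendix~\ref{app:regular}. A \emph{lasso} is a word of the form $xy^\omega$. A strongly connected component in the product of two B\"uchi automata is \emph{fair} if it is reachable and has a cycle that visits accepting states of both.

\begin{lemma}\label{lem:compare}
Let $\B$ and $\U$ be \MP-automata with the same language, where $\U$ is unambiguous. The following are equivalent: (a) $\B(u)\leq\U(u)$ for all $u$; (b) $\B(u)\leq\U(u)$ for all lassos $u$; (c) no cycle in a fair component of $\B\times\U$ has a larger weight in $\B$ than in $\U$.
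\end{lemma}

From now on, $\A$ is trim and $\B$ is its input automaton. The \emph{type} of a non-empty word in an automaton records, for all states $p$ and $q$, whether the word labels a path from $p$ to $q$, and whether it labels such a path that visits an accepting state. Types form a finite semigroup. For a type $e$ of $\B$, let $L_e\subseteq\SI^+$ be the regular set of words of that type.

A \emph{context} is a pair $\kappa=(R,e)$ such that
\begin{itemize}
\item $R$ is the set of all states that $\B$ reaches on some finite word $x$, in which case we say that $x$ \emph{leads to} $R$;
\item $e$ is an idempotent type, and the words of $L_e$ take the set $R$ to exactly $R$;
\item the set $K$ of states in $R$ at which $e$ has a loop visiting $F$ is non-empty.
\end{itemize}
Write $p\sim q$ if $e$ has paths from $p$ to $q$ and from $q$ to $p$. Since $e$ is idempotent, $\sim$ is an equivalence on $K$, and every state equivalent to a state of $K$ lies in $K$. For $y\in L_e$, let $H_y$ be the graph on $K$ with an edge from $p$ to $q$ whenever $p\sim q$, weighted by $\B_{p,q}(y)$. Define
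\[
g_\kappa(y)=\text{the largest weight of an edge of }H_y,\qquad
\mu_\kappa(y)=\text{the largest mean of a cycle of }H_y.
\]
The function $g_\kappa$, with support $L_e$, is recognized by a \SUM-automaton that can be computed from $\A$. Let $W$ be the largest absolute value of a weight of $\A$.

\begin{lemma}\label{lem:periodic}
Let $\kappa=(R,e)$ be a context, let $x$ lead to $R$, and let $y,z\in L_e$. Then
\[
|y|\cdot\best_S(xy^\omega)=\mu_\kappa(y)=\lim_{m\to\infty}\frac{g_\kappa(y^m)}{m}
\qquad\text{and}\qquad
|g_\kappa(y)-\mu_\kappa(yz)|\leq W|z|.
\]
\end{lemma}

The inequality is what links infinite to finite words. An optimal selector only gives access to the asymptotic quantity $\mu_\kappa$, but after a fixed suffix is appended, this quantity determines $g_\kappa$ up to a constant.

\begin{lemma}\label{lem:necessary}
If some regular selector is optimal, then $g_\kappa$ is unambiguous for every context $\kappa$.
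\end{lemma}

\begin{lemma}\label{lem:opt}
From unambiguous automata for all $g_\kappa$, one can compute an $\omega$-regular language $\Opt\subseteq L(\A)$ whose lassos are exactly the optimal lassos.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Apply Theorem~\ref{thm:aas} to each of the finitely many $g_\kappa$. If one is not unambiguous, no regular selector is optimal by Lemma~\ref{lem:necessary}. Otherwise return the language of Lemma~\ref{lem:opt}.

Let $f$ be a regular selector. Its graph has an unambiguous B\"uchi automaton~\cite{Arn83}. Intersect that automaton with $\A$ by the usual construction, which preserves unambiguity, and erase the outputs. This yields an unambiguous \MP-automaton $\U_f$ with
\begin{equation}\label{eq:uf}
\U_f(u)=S(u\otimes f(u))\qquad\text{for all }u\in\dom(S)=L(\U_f).
\end{equation}
If $u\in\dom(S)$ is a lasso, then $\{u\otimes f(u)\}$ is $\omega$-regular, so $u\otimes f(u)$ is a lasso too. An inclusion between $\omega$-regular languages holds iff it holds for lassos. Hence the graph of $f$ is contained in $\Opt$ iff $\B(u)\leq\U_f(u)$ for all lassos $u$. By Lemma~\ref{lem:compare}, this holds iff $f$ is optimal.
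\end{proof}

\section{Synthesis problems}\label{sec:synthesis}

We now derive the entries of Table~\ref{tab}. Results given with a proof sketch are proved in full in Appendix~\ref{app:synthesis}.

\subparagraph{Best-value and approximate synthesis problems.}

\begin{theorem}\label{thm:synth}
Best-value synthesis is decidable for unambiguous \SUM-, \AVG- and \MP-specifications. Approximate synthesis is decidable for unambiguous \SUM-specifications, with a strict or non-strict bound. A realizer can be computed when one exists.
\end{theorem}

\begin{proof}
An automaton has the same optimal words under \AVG{} as under \SUM. For \SUM, regrets are non-negative integers, so it suffices to handle a non-strict bound $k\in\N$. If the conditions of Theorem~\ref{thm:finite} fail, there is no realizer of bounded regret. Otherwise we solve the Boolean synthesis problem for the regular specification $\Opt_k$, whose domain is $\dom(S)$~\cite{FLW20}.

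For \MP, run the algorithm of Theorem~\ref{thm:infinite}. If it returns $\Opt$, the optimal realizers are the Mealy machines that enforce the $\omega$-regular condition ``the input is not in $\dom(S)$, or the execution is in $\Opt$''. The theorem of B\"uchi and Landweber~\cite{BL69} decides whether one exists and constructs it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mso}]
Annotate each position with the set of formulas $\varphi_j$ that hold there. The correctly annotated models of $\psi$ form an $\omega$-regular language, for which one can compute an unambiguous B\"uchi automaton~\cite{Arn83}. Replace the annotation of each transition by the corresponding sum of rewards. Each word has only one correct annotation, so the result is an unambiguous \MP-automaton, and Theorem~\ref{thm:synth} applies.
\end{proof}

The bound on the regret need not be given in advance.

\begin{theorem}\label{thm:bounded}
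It is decidable whether an unambiguous \SUM-specification has a realizer of bounded regret. If it does, the least achievable bound is computable.
\end{theorem}

\begin{proof}[Proof sketch]
Up to a constant, the regret is the total loss of a run. For a Mealy machine, its boundedness is an MSO property of the strategy tree, so Rabin's theorem applies.
\end{proof}

\subparagraph{Lookahead and imperfect information.}
The results of Section~\ref{sec:regular} hold for all regular selectors, so they also serve other kinds of finite-state systems. A \emph{subsequential transducer} may postpone its outputs arbitrarily and emit a last word when the input ends.

\begin{theorem}\label{thm:lookahead}
Over finite words, the problems of Theorem~\ref{thm:synth} remain decidable when realizers are subsequential transducers. For unambiguous \MP-specifications, it is decidable whether an optimal finite-state machine with some constant lookahead exists, and whether an optimal Mealy machine exists that sees input letters only through a given projection.
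\end{theorem}

\begin{proof}
Selectors computed by these devices are regular. For subsequential transducers, this holds because length-preserving rational relations are synchronous~\cite{EM65}. So we may replace the specification by $\Opt_k$ or $\Opt$ as above. It is decidable whether a regular relation has a subsequential uniformization~\cite{CL14}, whether an $\omega$-regular game can be won with some constant lookahead~\cite{HKT12}, and whether it can be won under imperfect information~\cite{KV99}. In the last two cases, finite-state strategies suffice.
\end{proof}

\subparagraph{Synthesis and disambiguation.}
The appeal to Theorem~\ref{thm:aas} is necessary already for Mealy machines over finite words.

\begin{theorem}\label{thm:converse}
From a \SUM-automaton $\B$ one can compute an unambiguous \SUM-specification that has an optimal realizer iff the function of $\B$ is unambiguous.
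\end{theorem}

\begin{proof}[Proof sketch]
After each letter the system outputs a table of back pointers, as in Viterbi's algorithm, and at the end it names a final state. The value is the weight of the run of $\B$ obtained by following the pointers backwards.
\end{proof}

\subparagraph{Undecidable synthesis problems.}

\begin{theorem}\label{thm:undec}
The following problems are undecidable:
\begin{enumerate}[(a)]
\item best-value synthesis for 2-ambiguous \SUM-, \AVG- and \MP-specifications, and approximate synthesis for 2-ambiguous \SUM-specifications;
\item threshold synthesis for unambiguous \SUM-, \AVG- and \MP-specifications, and approximate synthesis for unambiguous \AVG- and \MP-specifications;
\item the existence of an optimal strategy, not required to be finite-state, for an unambiguous \SUM-specification.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof sketch]
The system announces the transitions of a counter machine, and the environment is expected to repeat them in the input. An unambiguous function $D$ of the input becomes negative at the first illegal transition. While the environment repeats faithfully, the value is $D$. Otherwise the system is granted the best value, which in (a) is $\max(D,0)$. So the system is optimal iff it announces the true computation.
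\end{proof}

\subparagraph{Deterministic average specifications.}
The same use of repetition settles the complexity of the one average problem for which~\cite{FLW20} gives no upper bound beyond decidability.

\begin{theorem}\label{thm:ack}
Approximate synthesis for deterministic \AVG-specifications is Ackermann-complete, for strict and for non-strict bounds.
\end{theorem}

\begin{proof}[Proof sketch]
The problem is inter-reducible with energy games under imperfect information with fixed initial credit, which are Ackermann-complete~\cite{Per17}.
\end{proof}

\subparagraph{Determinization over infinite words.}
The mean-payoff automata of~\cite{CDH10} are \emph{complete}, meaning that every state has a transition on every letter, and all their states are accepting. They cannot always be determinized~\cite{CDH10}. The passage from infinite to finite words used for Theorem~\ref{thm:infinite} tells when they can.

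\begin{theorem}\label{thm:mpdet}
It is decidable whether a complete \MP-automaton in which all states are accepting is equivalent to a deterministic automaton of the same kind, where the latter may have rational weights.
\end{theorem}

\begin{proof}[Proof sketch]
For each reachable set $R$ of states, consider the largest weight of a path from $R$ on the words that take $R$ back to $R$. The automaton is determinizable iff all these functions on finite words are deterministic.
\end{proof}

\section{Future work}

We have not determined the exact complexity of the problems in Theorem~\ref{thm:synth}, and we have not treated discounted sum. The undecidability proof for ambiguity two takes the maximum of two unambiguous automata, one of which is far from deterministic. We do not know whether best-value synthesis is decidable for the maximum of two deterministic automata. It would also be useful to identify natural fragments of LTL rewards for which optimal strategies, when they exist, can always be chosen finite-state.

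\begin{thebibliography}{99}\small
\bibitem{AAS1} S.~Almagor, G.~Arbel, S.~Sheinvald. Determinization of min-plus weighted automata is decidable. SODA 2026. arXiv:2503.23826.
\bibitem{AAS2} S.~Almagor, G.~Arbel, S.~Sheinvald. A complexity bound for determinisation of min-plus weighted automata. LICS 2026. arXiv:2602.01221.
\bibitem{AAS3} S.~Almagor, G.~Arbel, S.~Sheinvald. Unambiguisability and register minimisation of min-plus models. ICALP 2026. arXiv:2512.09484.
\bibitem{AK20} S.~Almagor, O.~Kupferman. Good-enough synthesis. CAV 2020.
\bibitem{AKL10} B.~Aminof, O.~Kupferman, R.~Lampert. Reasoning about online algorithms with weighted automata. ACM Trans.\ Algorithms 6(2), 2010.
\bibitem{Arn83} A.~Arnold. Rational $\omega$-languages are non-ambiguous. Theor.\ Comput.\ Sci.\ 26, 1983.
\bibitem{BCHJ09} R.~Bloem, K.~Chatterjee, T.~A.~Henzinger, B.~Jobstmann. Better quality in synthesis through quantitative objectives. CAV 2009.
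\bibitem{Boj15} M.~Boja\'nczyk. Star height via games. LICS 2015.
\bibitem{BL21} U.~Boker, K.~Lehtinen. History determinism vs.\ good for gameness in quantitative automata. FSTTCS 2021.
\bibitem{BL69} J.~R.~B\"uchi, L.~H.~Landweber. Solving sequential conditions by finite-state strategies. Trans.\ AMS 138, 1969.
\bibitem{CL14} A.~Carayol, C.~L\"oding. Uniformization in automata theory. Proc.\ 14th Congress of Logic, Methodology and Philosophy of Science, College Publications, 2014.
\bibitem{CDH10} K.~Chatterjee, L.~Doyen, T.~A.~Henzinger. Quantitative languages. ACM Trans.\ Comput.\ Logic 11(4), 2010.
\bibitem{DF11} W.~Damm, B.~Finkbeiner. Does it pay to extend the perimeter of a world model? FM 2011.
\bibitem{DDGRT10} A.~Degorre, L.~Doyen, R.~Gentilini, J.-F.~Raskin, S.~Toru\'nczyk. Energy and mean-payoff games with imperfect information. CSL 2010.
\bibitem{EM65} C.~C.~Elgot, J.~E.~Mezei. On relations defined by generalized finite automata. IBM J.\ Res.\ Dev.\ 9, 1965.
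\bibitem{FJLPR17} E.~Filiot, I.~Jecker, N.~Lhote, G.~A.~P\'erez, J.-F.~Raskin. On delay and regret determinization of max-plus automata. LICS 2017.
\bibitem{FLW20} E.~Filiot, C.~L\"oding, S.~Winter. Synthesis from weighted specifications with partial domains over finite words. FSTTCS 2020. arXiv:2103.05550.
\bibitem{HKT12} M.~Holtmann, {\L}.~Kaiser, W.~Thomas. Degrees of lookahead in regular infinite games. Log.\ Methods Comput.\ Sci.\ 8(3), 2012.
\bibitem{HPR17} P.~Hunter, G.~A.~P\'erez, J.-F.~Raskin. Reactive synthesis without regret. Acta Informatica 54, 2017.
\bibitem{KR13} S.~Kreutzer, C.~Riveros. Quantitative monadic second-order logic. LICS 2013.
\bibitem{Krob94} D.~Krob. Some consequences of a Fatou property of the tropical semiring. J.\ Pure Appl.\ Algebra 93, 1994.
\bibitem{KV99} O.~Kupferman, M.~Y.~Vardi. Church's problem revisited. Bull.\ Symbolic Logic 5(2), 1999.
\bibitem{LM06} S.~Lombardy, J.~Mairesse. Series which are both max-plus and min-plus rational are unambiguous. RAIRO Theor.\ Inform.\ Appl.\ 40, 2006.
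\bibitem{Min67} M.~Minsky. Computation: Finite and Infinite Machines. Prentice-Hall, 1967.
\bibitem{Per17} G.~A.~P\'erez. The fixed initial credit problem for partial-observation energy games is Ack-complete. Inf.\ Process.\ Lett.\ 118, 2017.
\bibitem{Rab72} M.~O.~Rabin. Automata on Infinite Objects and Church's Problem. AMS, 1972.
\end{thebibliography}

\appendix

\section{Proofs of Section~\ref{sec:prelim} (Unambiguous functions)}\label{app:prelim}

\subsection{Proof of Lemma~\ref{lem:loss}}

Since $\A$ is trim, the weights are bounded from above iff no cycle has positive weight, which is decidable. Assume there is no such cycle. Let $h(q)$ be the largest weight of a path from $q$ to a final state, final weight included. Give the transition $(p,a,c,q)$ the loss $h(p)-c-h(q)$, which is non-negative. A path from $p$ to $q$ with total loss $\ell$ has weight
\[
h(p)-h(q)-\ell .
\]
This yields $C$. It also shows that accepting runs of weight at least $k$ have bounded loss. A nondeterministic finite automaton can therefore guess such a run, store its first state and its exact loss, and check the inequality at the end. \qed

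\subsection{Proof of Lemma~\ref{lem:close}}

Take the trim product of an automaton for $g$ with an unambiguous automaton for $g'$, subtracting the weights of the latter. It recognizes $g-g'$, so its accepting runs have weights bounded from above. By Lemma~\ref{lem:loss}, each set $\{w\mid g(w)-g'(w)=k\}$ is regular, and finitely many of these sets cover the support. Hence a deterministic finite automaton can determine $k$. Run it in parallel with the automaton for $g'$ and add $k$ to the final weight. The result recognizes $g$. It is unambiguous, and it is deterministic if the automaton for $g'$ is. \qed

\section{Proofs of Section~\ref{sec:regular} (Regularity of optimal behaviour)}\label{app:regular}

For a run on a word $xy^\omega$, the \emph{cut states} are the states reached after $x,xy,xy^2,\dots$, and the \emph{blocks} are the paths between consecutive cut states. We use the same terms for paths on $y^m$.

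\subsection{Proof of Lemma~\ref{lem:compare}}

Clearly (a) implies (b). Suppose (c) fails for a cycle $\gamma$. Let $\delta$ be a cycle through the same state that visits accepting states of both automata. For large $m$, the cycle $\gamma^m\delta$ is still heavier in $\B$ than in $\U$. Reaching this cycle and repeating it gives accepting runs of both automata on a lasso $u$. The run of $\U$ is its only accepting run on $u$, so $\B(u)>\U(u)$ and (b) fails.

Assume (c), and pair an accepting run of $\B$ on $u$ with the accepting run of $\U$. The pair eventually stays in a fair component. By removing cycles, we see that the weight of each prefix in $\B$ exceeds its weight in $\U$ by at most a constant. So the value of the run of $\B$ is at most $\U(u)$, which gives (a). \qed

\subsection{Proof of Lemma~\ref{lem:periodic}}

We drop the index $\kappa$. Idempotency of $e$ gives the following fact.
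\begin{itemize}
\item[$(*)$] Let $y,z\in L_e$ and $p\sim q$. A path on $yz$ from $p$ to $q$ is, after $y$, in a state equivalent to $p$.
\end{itemize}
Hence $g(y^m)$ is the largest weight of a walk of length $m$ in $H_y$. Therefore $g(y^m)/m$ tends to $\mu(y)$.

Consider an accepting run of $\B$ on $xy^\omega$. Its cut states lie in $R$. Those that occur infinitely often are pairwise equivalent, and each has a loop through $F$ on a power of $y$, so they lie in $K$. From some point on, the cut states thus form a walk in $H_y$, and the value of the run is at most $\mu(y)/|y|$.

Conversely, let $p$ lie on a cycle of $H_y$ of mean $\mu(y)$. As $p\in R$, some run on $x$ ends in $p$. Continue it by alternating forever between $m$ rounds of this cycle and one loop at $p$ on $y$ that visits $F$. These runs are accepting, and their values tend to $\mu(y)/|y|$ as $m$ grows. This proves the equalities.

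For the inequality, let the edge from $p$ to $q$ in $H_y$ have weight $g(y)$. Since $p\sim q$, the word $z$ labels a path from $q$ to $p$. So $H_{yz}$ has a loop at $p$ of weight at least $g(y)-W|z|$, and $\mu(yz)$ is at least this number. In the other direction, $\mu(yz)\leq g(yz)\leq g(y)+W|z|$, where the second step uses $(*)$. \qed

\subsection{Proof of Lemma~\ref{lem:necessary}}

Let $f$ be an optimal regular selector, and let $\U$ be the trim version of the automaton $\U_f$ from~\eqref{eq:uf}. Then $\U$ is unambiguous and recognizes $\best_S$. Let $n$ be its number of states and $N=n!$. Fix a context $\kappa=(R,e)$ and a word $x$ that leads to $R$.

Let $y\in L_e$. By Lemma~\ref{lem:periodic}, $xy^\omega\in\dom(S)$. Let $p_0,p_1,\dots$ be the cut states of the accepting run of $\U$ on this word. There are $i<j\leq n$ with $p_i=p_j$. The two tails of the run from these points are accepting paths on $y^\omega$ from the same state, so they coincide by unambiguity. The run is therefore periodic from the $n$th cut state on, with a period of $N$ blocks. Lemma~\ref{lem:periodic} now gives
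\begin{equation}\label{eq:sum}
N\mu_\kappa(y)=N|y|\cdot\U(xy^\omega)=\sum_{j=n}^{n+N-1}\U_{p_j,p_{j+1}}(y).
\end{equation}

The sequence $p_0,p_1,\dots$ depends only on the type of $y$ in $\U$. Indeed, let $y'$ have the same type. Replace each block by a path on $y'$ with the same endpoints, which visits an accepting state if the block does. This gives an accepting run on $xy'^\omega$, and that run is unique.

So $L_e$ splits into finitely many regular sets, on each of which the states in~\eqref{eq:sum} are fixed. Each $\U_{p,q}$ is unambiguous because $\U$ is trim. By (C1) and (C2), $N\mu_\kappa$ is an unambiguous function with support $L_e$. Fix $z\in L_e$. By (C2), (C3) and (C4), the function $y\mapsto\lfloor\mu_\kappa(yz)\rfloor$ with support $L_e$ is unambiguous. By Lemma~\ref{lem:periodic}, it is within $W|z|+1$ of $g_\kappa$. Lemma~\ref{lem:close} concludes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:opt}}

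\subparagraph{Construction.}
Fix a context $\kappa=(R,e)$ and a state $p\in K$. Define the regular languages
\begin{align*}
X&=\{x\in\Sigma^*\mid \inp(x)\text{ leads to }R\text{, and some run of $\A$ on $x$ ends in }p\},\\
Y&=\{y\in\Sigma^+\mid \inp(y)\in L_e\text{, and $y$ labels a loop of $\A$ at $p$ that visits }F\}.
\end{align*}
Then $XY\subseteq X$ and $YY\subseteq Y$. For $y\in Y$, put
\[
d(y)=\A_{p,p}(y)-g_\kappa(\inp(y)).
\]
The function $d$, with support $Y$, is unambiguous by (C1), (C2) and (C5). It is at most $0$, because the loop of $\A$ at $p$ is also a path of $\B$. Let $\D$ be a trim unambiguous automaton for $d$, with losses as in Lemma~\ref{lem:loss}. Let $\ell(y)$ be the total loss of its accepting run on $y$.

Let $x\in X$ and $y\in Y$. The accepting run of $\A$ on $xy^\omega$ repeats the loop at $p$. Hence $|y|\cdot S(xy^\omega)=\A_{p,p}(y)$ and $\A_{p,p}(y^m)=m\cdot\A_{p,p}(y)$. By Lemma~\ref{lem:periodic}, the regret of $xy^\omega$ equals
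\begin{equation}\label{eq:regret}
\lim_{m\to\infty}\frac{-d(y^m)}{m|y|}=\lim_{m\to\infty}\frac{\ell(y^m)}{m|y|}.
\end{equation}

For a state $s$ of $\D$, let $Z_s$ be the set of words $y\in Y$ that label all three of the following in $\D$: a path from an initial state to $s$, a loop at $s$ of loss $0$, and a path from $s$ to a final state. This language is regular, and $Z_sZ_s\subseteq Z_s$. Define $\Opt$ as the union of the languages $XZ_s^\omega$ over all $\kappa$, $p$ and $s$. It is $\omega$-regular, computable, and contained in $L(\A)$.

\subparagraph{Lassos in $\Opt$ are optimal.}
Let $w=xz_1z_2\cdots$ be a lasso with $x\in X$ and all $z_i\in Z_s$. A lasso has finitely many distinct suffixes, so $z_{i+1}z_{i+2}\cdots=z_{j+1}z_{j+2}\cdots$ for some $i<j$. Thus $w=x'z^\omega$ with $x'=xz_1\cdots z_i\in X$ and $z=z_{i+1}\cdots z_j\in Z_s$. For $m\geq2$, the accepting run of $\D$ on $z^m$ goes to $s$, repeats the loop of loss $0$, and leaves for a final state. So $\ell(z^m)$ is bounded, and $w$ is optimal by~\eqref{eq:regret}.

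\subparagraph{Optimal lassos are in $\Opt$.}
Let $w=xy^\omega$ be optimal. As in the previous proof, the accepting run of $\A$ on $w$ is eventually periodic. After lengthening $x$ and replacing $y$ by a power, the run is in a state $p$ after $x$, and $y$ labels a loop at $p$ that visits $F$. Replace $y$ by a further power so that the type $e$ of $\inp(y)$ is idempotent, and then replace $x$ by $xy$. If $\inp(x)$ leads to $R$, then $(R,e)$ is a context with $p\in K$, and we have $x\in X$ and $y\in Y$.

Now record, for all pairs of states of $\D$, whether a word labels a path between them and whether it labels a path of loss $0$. These records form a finite semigroup. Replace $y$ by a power once more, so that its record is idempotent. By~\eqref{eq:regret}, $\ell(y^m)=o(m)$. Losses are non-negative integers, so only $o(m)$ blocks of the accepting run on $y^m$ have positive loss.

Let $n$ be the number of states of $\D$. For large $m$, the run has $n+2$ consecutive blocks of loss $0$. Two of the $n+1$ cut states between these blocks are equal, say to $s$. The three paths in the definition of $Z_s$ therefore exist for positive powers of $y$, and by idempotency they exist for $y$. So $y\in Z_s$ and $w\in XZ_s^\omega$. \qed

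\section{Proofs of Section~\ref{sec:synthesis} (Synthesis problems)}\label{app:synthesis}

\subsection{Proof of Theorem~\ref{thm:bounded}}

If the conditions of Theorem~\ref{thm:finite} fail, the answer is negative. Otherwise let $\D$ be a trim unambiguous automaton for $w\mapsto S(w)-\best_S(\inp(w))$, with losses as in Lemma~\ref{lem:loss}. Up to a constant, the regret of $w$ is the total loss of its accepting run.

View a strategy as a labelling of the tree $\SI^*$, and call the executions it produces \emph{plays}. Consider the following two conditions, both expressible in MSO over this tree.
\begin{enumerate}[(i)]
\item Every finite play with input in $\dom(S)$ is accepted by $\D$.
\item There is no infinite run of $\D$ on a play that has infinitely many transitions of positive loss and whose finite prefixes all extend to accepting runs on finite plays.
\end{enumerate}
A realizer of bounded regret satisfies both. Conversely, let a Mealy machine satisfy them, and take its trim product with $\D$. A cycle of positive loss in the product would violate (ii). So accepting runs of the product have bounded loss, and by (i) the machine is a realizer of bounded regret.

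Satisfiability of MSO over this tree is decidable, and every satisfiable formula has a regular model~\cite{Rab72}, which is a Mealy machine. This decides the problem. If the answer is positive, the least bound is found by applying Theorem~\ref{thm:synth} to $k=0,1,2,\dots$ \qed

\subsection{Proof of Theorem~\ref{thm:converse}}

Let $\B=(Q,\Gamma,I,\Delta,F)$. The inputs are the letters of $\Gamma$ and a new letter $\#$. The outputs are the states of $\B$ and the partial maps $\pi\colon Q\to\Delta$. The specification automaton has the states of $\B$, the same initial states, and a new state $q_f$, which is its only final state. It has a transition $(p,(a,\pi),c,q)$ whenever $\pi(q)=(p,a,c,q)$. For each $q\in F$, it has a transition from $q$ to $q_f$ on $(\#,q)$ that carries the final weight of $q$.

Each transition is determined by its label and its target, so the automaton is unambiguous. Also $\best_S(u\#)=\B(u)$ for $u\in\Gamma^*$. If there is an optimal realizer, then $\best_S$ is unambiguous by Theorem~\ref{thm:finite}, and so is the function of $\B$ by (C3).

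Conversely, let the function of $\B$ be unambiguous. Call an accepting run \emph{maximal} if its value equals that of its label. Over the alphabet $\Delta$, the function that maps a non-empty accepting run to its value minus the value of its label is unambiguous by (C1) and (C5), and it is at most $0$. By Lemma~\ref{lem:loss}, the non-empty maximal runs form a regular language.

Call a transition \emph{useful after} $u\in\Gamma^+$ if it ends a prefix, labelled $u$, of some maximal run. By the subset construction, a finite automaton reading $u$ can maintain the transitions useful after $u$, and also the last states of the maximal runs on $u$. Our Mealy machine outputs after $u$ a map that sends each state $q$ to a useful transition with target $q$, if there is one. On $\#$ it outputs the last state of a maximal run on $u$, if there is one.

We claim that if a transition useful after $u$ has target $q$, then following the pointers back from $q$ gives a heaviest run on $u$ that ends in $q$. Indeed, the pointer of $q$ ends a prefix $\rho$ of a maximal run. Every prefix of a maximal run is heaviest among the runs with the same label and last state. If $|u|=1$, we are done. Otherwise the next-to-last transition of $\rho$ is useful after the corresponding prefix of $u$, and the claim follows by induction. Applied to the state output on $\#$, the claim shows that the machine is optimal. \qed

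\subsection{Proof of Theorem~\ref{thm:undec}}

\subparagraph{Counter machines.}
We use deterministic machines whose counters start at $0$. A transition increments a counter, decrements a positive counter, or tests that a counter is $0$. The \emph{computation} is the sequence of transitions taken. It is undecidable whether it is finite~\cite{Min67}.

From a machine $M$, build $M'$ as follows. After each step of $M$, increment a new counter, move its content unit by unit to a second new counter, and move it back. If $M$ halts, repeat a zero test of an unused counter forever. If $M$ halts, the computation of $M'$ is a lasso with bounded counters. Otherwise the transitions of $M$ occur in it infinitely often and with unbounded gaps, so it is not a lasso.

Fix a machine with transition set $\Gamma$, where $|\Gamma|\geq2$. Define $D\colon\Gamma^*\to\Z$ as follows. Put $D(\varepsilon)=0$, and $D(g)=-1$ if $g$ is not a path from the initial control state. For a non-empty path $g$, let $n_j$ be the number of increments minus the number of decrements of counter $j$ in $g$, and put
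\[
D(g)=\begin{cases}
n_j&\text{if the last transition of $g$ decrements counter $j$,}\\
-n_j&\text{if it tests counter $j$,}\\
0&\text{if it is an increment.}
\end{cases}
\]
An automaton that guesses the applicable case recognizes $D$ unambiguously, with weights in $\{-1,0,1\}$ and no final weights. By induction on the length, $g$ is a prefix of the computation iff $D$ is non-negative on all prefixes of $g$.

\subparagraph{Finite words.}
Let $\SI=\SO=\Gamma$. For $u=a_0\cdots a_n$ and $v=b_0\cdots b_n$, put $g=a_1\cdots a_n$. Call $u\otimes v$ \emph{faithful} if $a_j=b_{j-1}$ for $1\leq j\leq n$. This is a regular condition, and for $n\geq1$ every input has an unfaithful output. In each specification below, all words are accepted, the empty word has weight $0$, and a faithful word has weight $D(g)$.

For a strategy and a first letter $a_0$, there is exactly one infinite play whose prefixes are all faithful. Call the strategy \emph{honest} if, for every $a_0$, it outputs the computation of the machine on that play. Equivalently, $D(g)\geq0$ on all its faithful finite plays. The output of a Mealy machine on the faithful play is a lasso, and any lasso can be output by a Mealy machine that ignores its input. So an honest Mealy machine for $M'$ exists iff $M$ halts. An honest strategy for $M$ exists iff $M$ does not halt.

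For (a), use $M'$ and give unfaithful words the weight $\max(D(g),0)$. This is the union of an automaton for $D(g)$ on all words and an automaton for the constant $0$ on unfaithful words, so it is 2-ambiguous. The best weight is $\max(D(g),0)$. Hence a strategy is optimal, for \SUM{} or for \AVG, iff it is honest. After multiplying all weights by an integer larger than $r>0$, a strategy has \SUM-regret at most $r$, or below $r$, iff it is honest.

For (b), use $M'$ and give unfaithful words the weight $n+1$. This specification is unambiguous. A strategy guarantees a value of at least $0$, for \SUM{} or for \AVG, iff it is honest. For $n\geq1$ the best average is $1$, because $D(g)\leq n$. So a strategy has \AVG-regret at most $1$ iff it is honest.

For (c), use $M$ and add a bit to each output letter, which faithfulness ignores. An unfaithful word has weight $D(g)$ if its last bit is $1$, and weight $0$ otherwise. This specification is unambiguous, and the best weight is again $\max(D(g),0)$. An optimal strategy must be honest. An honest strategy becomes optimal by outputting the bit $1$ exactly when $D(g)\geq0$. So an optimal strategy exists iff $M$ does not halt.

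\subparagraph{Infinite words.}
Use $M'$, with $\SI=\Gamma\cup\{\#\}$ and $\SO=\Gamma$. The domain consists of the inputs $u=\#g_1\#g_2\#\cdots$ with all $g_i\in\Gamma^*$. Running the automaton for $D$ on each $g_i$, with weight $0$ on $\#$, gives an unambiguous \MP-automaton. Let $D^\omega(u)\leq1$ be its value. A word is faithful if each input letter from $\Gamma$ equals the preceding output letter. Faithful words have value $D^\omega(u)$. Unfaithful words have value $\max(D^\omega(u),0)$ for (a), and value $1$ for (b). The first specification is 2-ambiguous, and the second is unambiguous.

Every input in the domain other than $\#^\omega$ has an unfaithful output, and $D^\omega(\#^\omega)=0$. Hence optimality in (a), the threshold $0$ in (b), and the regret bound $1$ in (b) all say the same thing: $D^\omega(u)\geq0$ on all faithful plays with input in the domain.

If $M$ halts, take the Mealy machine that restarts the computation of $M'$ at each $\#$. On a faithful play, every complete segment $g_i$ has non-negative weight. Partial segments have bounded weight because the counters are bounded. So $D^\omega(u)\geq0$.

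If $M$ does not halt, take any Mealy machine. From each of its states, after reading $\#$ and on faithful inputs, it outputs a lasso and so departs from the computation. Since it has finitely many states, this happens within a uniform number $L$ of steps. Let the environment play $\#$ as soon as the current segment $g_i$ has $D(g_i)<0$. The resulting play is faithful and has $D^\omega(u)\leq-1/(L+1)$. \qed

\subsection{Proof of Theorem~\ref{thm:ack}}

In an energy game with imperfect information, the system repeatedly picks an action, the environment picks an edge with that action, and the system sees only the observation of the new vertex. The system wins if the initial credit $c_0$ plus the sum of the weights so far is always non-negative. Deciding the winner is Ackermann-complete~\cite{Per17}, and finite memory suffices for the system~\cite{DDGRT10}. The decision procedure of~\cite{FLW20} reduces approximate synthesis for deterministic \AVG-specifications to this problem in polynomial time, which gives the upper bound.

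For the lower bound, take such a game, and let $r\geq1$ be an integer that bounds the absolute values of its weights. The domain of the specification consists of the inputs
\[
\triangleright\,(a_1,o_1)\cdots(a_n,o_n)\,\#_i\qquad(i\in\{1,2\}),
\]
where the $a_j$ are actions and the $o_j$ are observations. The first output selects one of two deterministic components.
\begin{itemize}
\item \emph{Play.} All outputs, including the first, are actions, and both end markers are accepted. Transitions have weight $0$ before the first position at which $a_j$ differs from the preceding output. From that position on, they have weight $r$.
\item \emph{Check.} The first and the last output are a special letter, and only $\#_1$ is accepted. The other outputs are edges $e_1,\dots,e_n$ that form a path from the initial vertex, with actions $a_j$ and target observations $o_j$. If $w(e_j)$ is the weight of $e_j$ in the game, the total weight is $r(n+2)-c_0-\sum_j w(e_j)$.
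\end{itemize}
A realizer must select Play, because $\triangleright\,\#_2$ is in the domain. Let $P$ be the weight it collects on some input. Weights in Play lie between $0$ and $r(n+1)$, so other outputs in Play never cause a regret of $r$ or more. The regret is therefore at most $r$ iff every path accepted by Check on this input satisfies
\begin{equation}\label{eq:energy}
c_0+\sum_j w(e_j)+P\geq0 .
\end{equation}

When the environment repeats the actions of the realizer, $P=0$. So a realizer with regret at most $r$ is a winning strategy in the energy game. Conversely, take a finite-memory winning strategy, and follow it as long as the environment repeats its actions and the observations are possible. Up to the first mismatch, the energy is non-negative on every path accepted by Check. Each later edge has weight at least $-r$ and adds $r$ to $P$. So~\eqref{eq:energy} holds.

For the strict bound, lower the total weight of Check by $1$. As all weights are integers, a regret below $r$ is then again equivalent to~\eqref{eq:energy}. \qed

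\subsection{Proof of Theorem~\ref{thm:mpdet}}

Let $\B$ be the given automaton, with weights bounded by $W$ in absolute value. For a reachable state $R$ of its subset automaton, let $L_R$ be the set of words that take $R$ to exactly $R$. For $y\in L_R$, let $g_R(y)$ be the largest weight of a path on $y$ that starts in $R$. The function $g_R$, with support $L_R$, is recognized by a \SUM-automaton. We show that $\B$ is determinizable iff every $g_R$ is deterministic. Theorem~\ref{thm:aas} then finishes the proof.

\subparagraph{Necessity.}
Let $\D$ be deterministic and equivalent to $\B$. Fix $R$, and assume $L_R\neq\{\varepsilon\}$, as otherwise there is nothing to prove. The monoid $L_R$ acts on the states that $\D$ reaches on words leading to $R$. Choose such a state $d$ with an orbit that is minimal under inclusion, and a word $x$ that leads to $R$ in $\B$ and to $d$ in $\D$. For every $y\in L_R$ there is then a non-empty $z\in L_R$, taken from a fixed finite set, such that $yz$ labels a loop of $\D$ at $d$. Let $D(y)$ be the weight of the path of $\D$ from $d$ on $y$.

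By Lemma~\ref{lem:compare}, no reachable cycle of $\B\times\D$ is heavier in $\B$ than in $\D$. Every pair $(p,d)$ with $p\in R$ is reachable. So $g_R-D$ is bounded from above on $L_R$. In the other direction,
\[
D(yz)=|yz|\cdot\D(x(yz)^\omega)=|yz|\cdot\B(x(yz)^\omega)\leq g_R(yz)\leq g_R(y)+W|z|,
\]
because all cut states of a run of $\B$ on $x(yz)^\omega$ lie in $R$. Hence $|g_R-D|$ is bounded on $L_R$. After clearing denominators, (C4) shows that $\lfloor D\rfloor$ restricted to $L_R$ is deterministic. By Lemma~\ref{lem:close}, so is $g_R$.

\subparagraph{Sufficiency.}
Let $\D_R$ be a trim deterministic automaton for $g_R$. The automaton $\D$ simulates the subset automaton of $\B$. At the start, and whenever the simulation enters a new strongly connected component at a set $R$, it launches $\D_R$. It then copies the weights of $\D_R$ while the simulation stays in that component. Transitions between components have weight $0$. The automaton $\D_R$ never blocks, because each word it reads extends to a word of $L_R$ by a suffix of bounded length.

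Let $u=xu'$, where the last component is entered after $x$, at the set $R$. Let $y_n$ be the prefix of $u'$ of length $n$, let $D_n$ be the weight of $\D_R$ on it, and let $B_n$ be the largest weight of a path of $\B$ on it that starts in $R$. Extend $y_n$ to a word of $L_R$ by a suffix of bounded length. Since $\B$ is complete, this changes $B_n$ by a bounded amount. So $|B_n-D_n|\leq C$ for a constant $C$. It follows that $\B(u)\leq\D(u)$.

For the converse, consider the product of $\D_R$ with $\B$ started in $R$, in which the weights of $\D_R$ are subtracted. Its accepting runs have weight at most $0$. By completeness, every path of $\B$ from $R$ on $y_n$ gives a path in the trim part of this product. By Lemma~\ref{lem:loss}, there is thus a constant $C'$ such that the part of any such path after position $k$ has weight at most $D_n-D_k+C'$.

Take a path of weight $B_n$. For each $k\leq n$, its prefix of length $k$ has weight at least $D_k-C-C'$. By K\"onig's lemma, some infinite path on $u'$ from a state of $R$ satisfies this bound for all $k$. That state is reached on $x$, so $\B(u)\geq\D(u)$. \qed

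\end{document}
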